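\documentclass[aps,prd,twocolumn]{revtex4-1}

\usepackage{amsmath,amssymb}

\newcommand{\G}{\mathcal{G}}
\newcommand{\Gop}{\hat{\mathcal{G}}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\bb}{\mathbf{b}}

\begin{document}

\title{Maximal Hidden Sector Photon Coupling of Resonant Cavities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A light paraphoton that mixes kinetically with the photon would couple resonant cavities that are otherwise isolated. The sensitivity of a search for this effect is set by a geometry factor, which is of order one or smaller in present experiments. We derive upper bounds on this factor for empty cavities of any shape, mode and relative position. For cavities of volume $V$ and frequency $\omega$, and paraphotons of wave number $k$, it cannot exceed $1/2+\omega^{2}\sqrt{V/4\pi k}$. We construct a pair of phased cavity arrays that comes within a factor of five of this bound at large volume. We then show that a frequency measurement on these arrays is linear in the square of the mixing parameter, $\chi$, for any quality factor, and that its reach in $\chi$ is within a factor of 3.8 of the best that any quantum protocol could obtain with the same resources. At fixed energy density the smallest detectable $\chi$ falls as $V^{-1/2}$, compared with $V^{-1/4}$ for independent copies of an existing experiment, and this exponent cannot be improved.
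\end{abstract}

\maketitle

\section{Introduction}

An additional $U(1)$ gauge field is among the simplest ways in which a hidden sector can communicate with ordinary matter. Its quantum, the paraphoton or dark photon, has a mass $m$ and mixes kinetically with the photon with a strength $\chi$~\cite{okun,holdom}. Experiments that both produce and detect paraphotons constrain these two parameters without assumptions about cosmology or dark matter.

At microwave frequencies this is done with a Light Shining through a Wall (LSW) experiment, in which a driven cavity excites a shielded one~\cite{jr,povey,crows}. Graham \textit{et al.}~\cite{graham} showed that the longitudinal polarization greatly increases the signal at low mass. The Dark SRF experiment used this polarization and two superconducting cavities to reach $\chi=1.6\times10^{-9}$~\cite{darksrf}, and a later analysis strengthened that limit~\cite{kalia}. Thin walls extend the method to masses above the cavity frequency~\cite{thinwall,salnikov}. In each case the signal amplitude is proportional to a dimensionless geometry factor. This factor has been optimized within particular families of cylinders and spheres~\cite{povey,salnikov,kim}, and values much above one have been regarded as difficult to reach~\cite{cjr}. To our knowledge the largest possible value has not been determined.

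Parker, Rybka and Tobar~\cite{prt} treated paraphoton exchange as a coupling between two oscillators and proposed to measure the shift of their normal modes. They found a shift proportional to $\chi^{2}$ when the fractional detuning and losses are below $\chi^{2}$, and proportional to $\chi^{4}$ otherwise. Here we start from the same coupled mode picture and determine, up to numerical constants, how strong the coupling can be made and how well it can be measured. We bound the geometry factor for all cavity shapes [eqs.~\eqref{eq:bound}--\eqref{eq:heavy}] and give a design whose geometry factor grows without limit at the optimal rate [eq.~\eqref{eq:lower}]. A driven frequency measurement then gives a shift of order $\chi^{2}$ at any quality factor, and a sensitivity that matches a general quantum limit up to a constant [eq.~\eqref{eq:final}].

Several of the tools are borrowed. The upper bound adapts an argument of Tomas~\cite{tomas}. For a scalar field its dependence on volume, without an explicit constant, follows from the resolvent estimate of Kenig, Ruiz and Sogge~\cite{krs}, and the proportions of our arrays are those of the Knapp example in that subject. The phasing is that of an end-fire antenna~\cite{hansen}. Related ideas are the phase matching of magnets in axion LSW experiments~\cite{vanbibber,arias} and the coherent combination of haloscope cavities~\cite{admx}. The quantum limit uses the method of Wan and Lasenby~\cite{wan}.

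\section{Coupled Mode Equations}

We set $\hbar=c=1$, use the time dependence $e^{-i\omega t}$ and work to order $\chi^{2}$. A cavity is any bounded empty region enclosed by conducting walls. It may contain metal structures or consist of many separate cells. The walls are treated as perfect conductors when computing the fields, and their losses are included as damping rates.

Let $\ee_{j}$ be orthonormal electric field modes with frequencies $\omega_{j}$ close to a common value $\omega$, each extended by zero outside its cavity. The tangential part of $\ee_{j}$ vanishes on the walls, so $\bb_{j}=\nabla\times\ee_{j}/\omega$ contains no surface term. It has the same support as $\ee_{j}$ and, neglecting the fractional detuning, unit norm. We write $\langle\cdot,\cdot\rangle$ for the $L^{2}$ inner product and $\Res_{k}=(-\nabla^{2}-k^{2})^{-1}$ for convolution with
\begin{equation}
g_{k}(r)=\frac{e^{ikr}}{4\pi r},\qquad k=\sqrt{\omega^{2}-m^{2}},
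\end{equation}
where $k=iq$ with $q>0$ if $m>\omega$.

In the mass basis a current $\mathbf{J}$ sources a massless field $\mathbf{E}$, the current $\chi\mathbf{J}$ sources a massive field $\mathbf{E}'$, and the tangential part of $\mathbf{E}+\chi\mathbf{E}'$ vanishes on a conductor~\cite{graham}. The unperturbed field $\ee=\sum_{j}\alpha_{j}\ee_{j}$ is supported by wall currents
\begin{equation}
i\omega\mathbf{J}=D\ee,\qquad D=\nabla\times\nabla\times{}-\omega^{2}.
\end{equation}
Since $(1+\omega^{-2}\nabla\nabla\cdot)D=-\nabla^{2}-\omega^{2}$, these currents produce
\begin{equation}
\begin{split}
\mathbf{E}'&=i\omega\chi\left(1+\omega^{-2}\nabla\nabla\cdot\right)\Res_{k}\mathbf{J}\\
&=\chi\left(\ee-m^{2}\Res_{k}\ee\right).
\end{split}
\end{equation}
The boundary condition therefore says that $\mathbf{F}=\mathbf{E}-\chi^{2}m^{2}\Res_{k}\ee$ has no tangential part on the walls. Inside each cavity $\nabla\times\nabla\times\mathbf{E}=\Omega^{2}\mathbf{E}$, where $\Omega$ is the perturbed frequency, so to this order
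\begin{equation}
\left(\nabla\times\nabla\times{}-\Omega^{2}\right)\mathbf{F}=-\chi^{2}m^{2}D\Res_{k}\ee .
\end{equation}
Projecting onto $\ee_{i}$, using $\omega_{i}^{2}-\Omega^{2}\approx2\omega(\omega_{i}-\Omega)$ and adding the damping rates $\gamma_{i}=\omega/Q_{i}$, we obtain
\begin{equation}
\left(\omega_{i}-\frac{i\gamma_{i}}{2}-\Omega\right)\alpha_{i}=\sum_{j}\kappa_{ij}\alpha_{j},\quad
\kappa_{ij}=\frac{\chi^{2}m^{2}}{2\omega}\G_{ij}.
\label{eq:modes}
\end{equation}
The geometry factors are matrix elements of $\Gop=-D\Res_{k}$,
\begin{equation}
\G_{ij}=\omega^{2}\left[\langle\ee_{i},\Res_{k}\ee_{j}\rangle-\langle\bb_{i},\Res_{k}\bb_{j}\rangle\right].
\label{eq:Geb}
\end{equation}
With $P$ the longitudinal projector, which multiplies Fourier transforms by $\mathbf{p}\mathbf{p}^{T}/p^{2}$, the same operator is
\begin{align}
\Gop&=-1+\left(m^{2}-\nabla\nabla\cdot\right)\Res_{k}\label{eq:Gdiv}\\
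&=-(1-P)+\left(m^{2}+k^{2}P\right)\Res_{k}.\label{eq:Gproj}
\end{align}

For an emitter mode 1 and a receiver mode 2, eq.~\eqref{eq:Gdiv} reproduces the coupling of Ref.~\cite{graham}, and $|\G_{21}|$ is the form factor used by Dark SRF~\cite{darksrf}. The scalar treatment of Refs.~\cite{jr,prt} keeps only the term $m^{2}\Res_{k}$, which is $m^{2}/\omega^{2}$ times the factor $G$ defined there.

For two modes, with $\tilde\omega_{j}=\omega_{j}-i\gamma_{j}/2-\kappa_{jj}$, the normal mode frequencies are
\begin{equation}
\Omega_{\pm}=\frac{\tilde\omega_{1}+\tilde\omega_{2}}{2}\pm\sqrt{\frac{(\tilde\omega_{1}-\tilde\omega_{2})^{2}}{4}+\kappa_{12}\kappa_{21}}.
\label{eq:normal}
\end{equation}
Once the mismatch exceeds the coupling, the mutual shift is of order $\chi^{4}$. This is the limitation met in Ref.~\cite{prt}.

\section{Maximum Coupling Strength}

We first take $m<\omega$. The operator $\Res_{k}$ is then unbounded on $L^{2}$ because of the pole at $p=k$. For any $\eta>0$ we divide eq.~\eqref{eq:Gproj} into a near part and a far part,
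\begin{align}
\Gop_{\rm n}&=-(1-P)+\left(m^{2}+k^{2}P\right)\Res_{k+i\eta},\\
\Gop_{\rm f}&=\left(m^{2}+k^{2}P\right)\left(\Res_{k}-\Res_{k+i\eta}\right).
\end{align}
We bound the first in momentum space and the second in position space.

The Fourier multiplier of $\Res_{k+i\eta}$ is $(p^{2}-k^{2}+\eta^{2}-2ik\eta)^{-1}$. It lies on the circle with center $i/4k\eta$ and radius $1/4k\eta$. The eigenvalues of $m^{2}+k^{2}P$ are $m^{2}$ and $\omega^{2}$. Hence the eigenvalues of the second term of $\Gop_{\rm n}$ lie in the disc with center $i\beta$ and radius $\beta=\omega^{2}/4k\eta$, because that disc is convex and contains zero. The first term has eigenvalues $0$ and $-1$. Both terms are diagonal in the same orthonormal basis, so
\begin{equation}
\left\|\Gop_{\rm n}+\tfrac12-i\beta\right\|\le\tfrac12+\beta .
\label{eq:near}
\end{equation}

For the far part, the kernel of $\Res_{k}-\Res_{k+i\eta}$ is
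\begin{equation}
f(r)=\frac{1}{4\pi}\int_{0}^{\eta}d\sigma\,e^{-\zeta},\qquad\zeta=(\sigma-ik)r.
\label{eq:f}
\end{equation}
The kernel of $P(\Res_{k}-\Res_{k+i\eta})$ is the Hessian of the regular radial solution $\Psi$ of $\nabla^{2}\Psi=f$. (As usual the outgoing kernels are limits from $\text{Im}\,k>0$, where $f$ decays exponentially.) This Hessian has the eigenvalue $\Psi'/r=\int_{0}^{1}\xi^{2}f(r\xi)d\xi$ in the two directions normal to $\mathbf{r}$, and $f-2\Psi'/r$ along $\mathbf{r}$. Applying $P$ therefore replaces $e^{-\zeta}$ in eq.~\eqref{eq:f} by
\begin{equation}
\Phi_{\perp}=\int_{0}^{1}\xi^{2}e^{-\zeta\xi}d\xi
\quad\text{or}\quad
\Phi_{\parallel}=e^{-\zeta}-2\Phi_{\perp}.
\end{equation}

For $\text{Re}\,\zeta\ge0$ we have $|\Phi_{\perp}|\le1/3$, and we now show that $|\Phi_{\parallel}|\le1$. This function is bounded and analytic in the half plane. By the Phragm\'en--Lindel\"of principle and complex conjugation it is enough to take $\zeta=-ix$ with $x>0$. Direct integration gives
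\begin{equation}
e^{-ix}\Phi_{\parallel}=1-\frac{4A}{x^{3}}+\frac{4iB}{x^{3}},
\end{equation}
where $A=x-\sin x$ and $B=x^{2}/2-1+\cos x=\int_{0}^{x}A$. The claim is thus equivalent to
\begin{equation}
A^{2}+B^{2}\le\tfrac12x^{3}A .
\label{eq:AB}
\end{equation}
We have $0\le A\le x^{3}/6$ and $0\le B\le x^{2}/2$. For $x\le4$ the ratio $A/x$ is increasing, so $B\le xA/2$. For $x\ge4$ we have $A\ge3x/4$, so $B\le2xA/3$. In both cases $B^{2}\le x^{3}A/3$, and adding $A^{2}\le x^{3}A/6$ proves eq.~\eqref{eq:AB}.

It follows that at every separation the kernel of $\Gop_{\rm f}$ is a matrix of norm at most $(m^{2}+k^{2})\eta/4\pi=\omega^{2}\eta/4\pi$. A normalized field confined to a volume $V$ satisfies $\int|\ee|\le\sqrt{V}$. For any two normalized fields confined to volumes $V$ and $V'$ we therefore have, with eq.~\eqref{eq:near},
\begin{equation}
\begin{split}
\left|\langle\ee',\Gop\ee\rangle+\left(\tfrac12-i\beta\right)\langle\ee',\ee\rangle\right|\\
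\le\frac12+\frac{\omega^{2}}{4k\eta}+\frac{\omega^{2}\eta}{4\pi}\sqrt{VV'}.
\end{split}
\label{eq:master}
\end{equation}
Modes of different cavities are orthogonal. Choosing $\eta^{2}=\pi/(k\sqrt{V_{1}V_{2}})$ gives our main bound,
\begin{equation}
|\G_{21}|\le\frac12+\frac{\omega^{2}\,(V_{1}V_{2})^{1/4}}{\sqrt{4\pi k}}\qquad(m<\omega).
\label{eq:bound}
\end{equation}
It holds for every shape, mode and placement, including nested and interleaved cavities.

Masses near or above $\omega$ are covered by eq.~\eqref{eq:Geb}. Let $R_{j}$ be the radius of a ball of volume $V_{j}$. We have $|g_{k}|\le1/4\pi r$, and the integral of $1/4\pi r$ over a set of volume $V_{j}$ is at most its value $R_{j}^{2}/2$ for the centered ball. The Schur test then bounds each inner product in eq.~\eqref{eq:Geb} by $R_{1}R_{2}/2$, so
\begin{equation}
|\G_{21}|\le\omega^{2}R_{1}R_{2}\qquad(\text{all }m).
\label{eq:thresh}
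\end{equation}
For $m>\omega$ the multiplier of $\Res_{k}$ lies between $0$ and $1/q^{2}$. The constant $1/2q^{2}$ may be subtracted because the cavities are disjoint, which leaves
\begin{equation}
|\G_{21}|\le\frac{\omega^{2}}{m^{2}-\omega^{2}}\qquad(m>\omega).
\label{eq:heavy}
\end{equation}

We will also need the norm of the whole matrix $\G_{ij}$, including the self couplings, for a set of cavities of total volume $V_{\rm tot}$. In eq.~\eqref{eq:master} we set $V=V'=V_{\rm tot}$, use $|\tfrac12-i\beta|\le\tfrac12+\beta$ and take $\eta^{2}=2\pi/kV_{\rm tot}$. This gives
\begin{equation}
\|\G\|\le1+\omega^{2}\sqrt{\frac{V_{\rm tot}}{2\pi k}}\qquad(m<\omega).
\label{eq:norm}
\end{equation}

The growth allowed by eq.~\eqref{eq:bound} cannot be obtained simply by lengthening an accelerator structure. Suppose the cavities lie on opposite sides of the plane $z=0$ and their sections at fixed $z$ have area at most $\Sigma$. We use $|g_{k}|\le1/[4\pi(|z|+|z'|)]$ and the Cauchy--Schwarz inequality on each section. Hilbert's inequality, which states that the kernel $1/(z+z')$ has norm $\pi$ on $L^{2}(0,\infty)$, then gives $|\G_{21}|\le\omega^{2}\Sigma/2$ for any length. The cavities must become wider as well as longer.

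\section{Phased Cavity Arrays}

We build each cavity from $n$ closed rectangular cells with square side $s=\sqrt{2}\pi/\omega$, height $h=\pi/2\omega$ along $z$, and volume $v=\pi^{3}/\omega^{3}$. The TM$_{110}$ mode of a cell has frequency $\omega$ and, in coordinates measured from a corner, the field
\begin{equation}
\boldsymbol{\psi}=\frac{2}{\sqrt v}\sin\frac{\pi x}{s}\sin\frac{\pi y}{s}\,\hat{\mathbf{z}} .
\end{equation}
The cells fill two coaxial cylinders of radius $R$ and length $L$, separated by a gap $L/2$ that holds the shielding. The receiver lies at larger $z$. In each array we use the mode
\begin{equation}
\ee=\frac{1}{\sqrt n}\sum_{l=1}^{n}e^{ikz_{l}}\boldsymbol{\psi}_{l},
\label{eq:array}
\end{equation}
where $z_{l}$ is the center of cell $l$. The emitter cells are driven with these phases, and the receiver outputs are summed with the conjugate weights. The quality factor is that of one cell and does not depend on $n$.

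By eq.~\eqref{eq:Gdiv} the kernel that couples two such fields is
\begin{equation}
\begin{split}
(m^{2}-\partial_{z}^{2})g_{k}=g_{k}\Big[&m^{2}+k^{2}\cos^{2}\theta\\
&+(3\cos^{2}\theta-1)\frac{ikr-1}{r^{2}}\Big],
\end{split}
\label{eq:kernel}
\end{equation}
where $\theta$ is measured from the axis. We hold $\nu=kR^{2}/L$ fixed and let $kL$ become large. For a point in each array, write the axial separation as $L\tau$ and the squared transverse separation as $R^{2}X$. Then $1/2\le\tau\le5/2$ and $X\le4$, and uniformly in this range eq.~\eqref{eq:kernel} equals
\begin{equation}
\frac{\omega^{2}e^{ikL\tau}}{4\pi L}\,\frac{e^{i\phi}}{\tau}\left[1+O\!\left(\frac{1}{kL}\right)\right],\qquad\phi=\frac{\nu X}{2\tau}.
\end{equation}
The phases in eq.~\eqref{eq:array} cancel $e^{ikL\tau}$ at the cell centers. The factor $e^{i\phi}/\tau$ changes by $O((kL)^{-1/2})$ across a cell, and the fraction of cells at the edge of a cylinder is of the same order. The remaining integral over each cell is $\int\psi_{l}\,e^{\pm ik(z-z_{l})}=\sqrt{Cv}$, with
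\begin{equation}
C=\frac{64}{\pi^{4}}\left(\frac{\sin(kh/2)}{kh/2}\right)^{2}\ge\frac{512}{\pi^{6}} .
\end{equation}
Summing over the cells, with $V=\pi R^{2}L$, we find
\begin{equation}
\G_{21}=C\omega^{2}\sqrt{\frac Vk}\,\frac{\sqrt{\pi\nu}}{4\pi}\left[\overline{e^{i\phi}/\tau}+O\!\left((kL)^{-1/2}\right)\right].
\label{eq:fresnel}
\end{equation}
The bar denotes an average over one uniformly distributed point in each cylinder.

This average can be bounded in closed form. The variables $X$ and $\tau$ are independent. For two points in a disc $\overline{X}=1$ and $\overline{X^{2}}=5/3$. Also $\tau-1/2$ is the sum of two independent variables uniform on $[0,1]$, so the moments $\mu_{j}=\overline{\tau^{-j}}$ are
\begin{equation}
\begin{gathered}
\mu_{1}=\tfrac52\ln\tfrac52-3\ln\tfrac32-\tfrac12\ln2,\\
\mu_{2}=\ln\tfrac95,\qquad\mu_{3}=\tfrac{8}{15}.
\end{gathered}
\end{equation}
We multiply the average by $e^{-i\phi_{0}}$, with $\phi_{0}=\nu\mu_{2}/2\mu_{1}$, take the real part and use $\cos x\ge1-x^{2}/2$. The result is
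\begin{equation}
\left|\overline{e^{i\phi}/\tau}\right|\ge\mu_{1}-\frac{\nu^{2}}{8}\left(\frac53\mu_{3}-\frac{\mu_{2}^{2}}{\mu_{1}}\right).
\end{equation}
At $\nu=5/3$ the right side is $0.72776-0.14380>0.5839$, and $\sqrt{\pi\nu}/4\pi>0.18209$. Since $k^{3}V=\pi\nu(kL)^{2}$, we conclude that for all sufficiently large $k^{3}V$
\begin{equation}
|\G_{21}|\ge0.0566\,\omega^{2}\sqrt{V/k}.
\label{eq:lower}
\end{equation}

The coefficient in eq.~\eqref{eq:bound} is $1/\sqrt{4\pi}=0.2821$. No pair of cavities of the same volume can therefore exceed the coupling of large arrays by more than a factor of five. For $m\ll\omega$ and large $n$ the two bounds read
\begin{equation}
0.31\sqrt n\le|\G_{21}|\le\frac12+\frac{\pi}{2}\sqrt n .
\label{eq:sqrtn}
\end{equation}
If walls and services reduce the fraction of each cylinder occupied by cells, the coefficient in eq.~\eqref{eq:lower} is multiplied by the square root of that fraction, and the exponent is unchanged.

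The other two bounds are also attained in order of magnitude. For $|k|\ll\omega$, fill two cubes of side $\ell\gg1/\omega$ with cells of equal phase and separate them by a gap $\ell$. If $|k|\ell\le1/4$ then $r\le\sqrt{11}\,\ell$ and $\text{Re}\,g_{k}\ge0.43/4\pi r$, while eq.~\eqref{eq:kernel} tends to $\omega^{2}g_{k}$. Hence $|\G_{21}|\ge0.006\,\omega^{2}\ell^{2}$ for large $\omega\ell$. The choice $\ell=\min(V^{1/3},1/4|k|)$ matches eq.~\eqref{eq:thresh} near threshold, and matches eq.~\eqref{eq:heavy} when $V^{-1/3}\ll q\ll\omega$. In particular, for $\omega^{3}V\gg1$ and all $m\le\omega$, the largest geometry factor of two cavities with volumes at most $V$ is
\begin{equation}
|\G_{21}|_{\max}\asymp\omega^{2}\min\left(V^{2/3},\sqrt{V/k}\right),
\end{equation}
where $\asymp$ denotes equality up to absolute constants.

For $q\gg\omega$, take two single cells of height $1/q$ on opposite sides of a wall of thickness $d$, and offset one by $s/2$ along $x$. Their normalized transverse profiles have electric overlap $1/\pi$. The magnetic overlap is zero, because the contributions of the $x$ and $y$ derivatives cancel. As $q/\omega\to\infty$ at fixed $qd$, $g_{k}$ acts as $e^{-q|z|}/2q$ times a transverse delta function, so eq.~\eqref{eq:Geb} gives
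\begin{equation}
\G_{21}\simeq\frac{(1-e^{-1})^{2}}{2\pi}\,e^{-qd}\,\frac{\omega^{2}}{q^{2}} .
\end{equation}
This matches eq.~\eqref{eq:heavy} when $d\lesssim1/q$. Such flat cells have a reduced quality factor, and we claim no gain in sensitivity over Ref.~\cite{thinwall} in this regime. From here on we take $m<\omega$.

\section{Frequency Pulling Experiment}

The suppression in eq.~\eqref{eq:normal} can be avoided by fixing the relative phase of the cavities externally. We drive both arrays from one source and hold the emitter amplitude at $\alpha_{1}=\sqrt{N_{1}}e^{i\vartheta}$, where $N_{1}$ is its photon number. The receiver mode $a$ has an internal damping rate $\gamma$ and thermal occupation $\bar n$. It is weakly probed through a port with coupling rate $\gamma_{c}$. In the frame of the source, eq.~\eqref{eq:modes} with the port and noise included becomes
\begin{equation}
\begin{split}
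\dot a={}&-\left(\tfrac12\Gamma+i\Delta\right)a+i\kappa_{21}\alpha_{1}\\
&+\sqrt{\gamma_{c}}\,a_{\rm in}+\sqrt{\gamma}\,b_{\rm in},
\end{split}
\label{eq:langevin}
\end{equation}
with $a_{\rm out}=\sqrt{\gamma_{c}}\,a-a_{\rm in}$. Here $\Gamma=\gamma+\gamma_{c}$, $\Delta$ is the receiver frequency minus the source frequency, $a_{\rm in}$ is the coherent probe and $b_{\rm in}$ is the thermal noise of the walls.

Let the source be locked so that $\langle a\rangle=\sqrt{N_{2}}$ is in phase with the probe. The imaginary part of eq.~\eqref{eq:langevin} in the steady state shows that the locked frequency is displaced by
\begin{equation}
\delta\omega=-\Delta=-\frac{\chi^{2}m^{2}}{2\omega}\sqrt{\frac{N_{1}}{N_{2}}}\;\text{Re}\left(\G_{21}e^{i\vartheta}\right).
\label{eq:pull}
\end{equation}
This is a form of injection pulling~\cite{adler}. It is proportional to $\chi^{2}$ for any quality factor, and detuning of the emitter affects only the power needed to maintain $\alpha_{1}$. Switching $\vartheta$ by $\pi$ reverses the shift, which separates it from the unknown bare frequency without moving either cavity. We choose $\vartheta$ to make $\G_{21}e^{i\vartheta}$ real.

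To find the noise we average eq.~\eqref{eq:langevin} over a time $t\gg1/\gamma$ and eliminate $a$,
\begin{equation}
\begin{split}
\frac{\Gamma/2+i\Delta}{\sqrt{\gamma_{c}}}\,a_{\rm out}={}&i\kappa_{21}\alpha_{1}+\sqrt\gamma\,b_{\rm in}\\
&+\frac{(\gamma_{c}-\gamma)/2-i\Delta}{\sqrt{\gamma_{c}}}\,a_{\rm in}.
\end{split}
\label{eq:out}
\end{equation}
Each averaged quadrature of $b_{\rm in}$ has variance $(2\bar n+1)/4t$, and each quadrature of $a_{\rm in}$ has variance $1/4t$. At critical coupling, $\gamma_{c}=\gamma$, and for $|\Delta|\ll\gamma$, the probe noise drops out. Ideal homodyne detection then determines $|\kappa_{21}|$ with variance $\gamma(2\bar n+1)/4N_{1}t$, so the standard deviation of $\chi^{2}$ is
\begin{equation}
\delta(\chi^{2})=\frac{\omega}{m^{2}|\G_{21}|}\sqrt{\frac{\gamma(2\bar n+1)}{N_{1}t}} .
\label{eq:achieved}
\end{equation}

Equation~\eqref{eq:achieved} does not contain $N_{2}$. A weak probe enlarges the shift~\eqref{eq:pull} relative to technical frequency noise, but the thermal limit is the same as for phase sensitive LSW detection~\cite{cjr,graham}. In that form of readout a known detuning of the receiver cells can be absorbed by overcoupling, as in haloscopes~\cite{chaudhuri}. Setting $\gamma_{c}=\sqrt{\gamma^{2}+4\Delta^{2}}$ in eq.~\eqref{eq:out} adds $(\gamma_{c}-\gamma)/2\le|\Delta|$ to $\gamma(2\bar n+1)$. The tolerance on tuning is therefore independent of $\chi$.

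We next ask whether another protocol could do much better. Consider any set of cavities of total volume $2V$, with modes $a_{j}$ near $\omega$ described in the rotating wave and Markov approximations. Each mode is damped at a rate of at least $\gamma$ by an inaccessible bath of occupation $\bar n$, and paraphotons that escape are lost. The mean total photon number never exceeds $N$. We allow arbitrary initial states, ancillas, controls and adaptive measurements, provided that they do not themselves depend on $\chi$. This includes rotating cavities, two-way coupling, measurements of a single cavity, squeezing and photon counting. Bounds for adaptive protocols of this kind were developed in Refs.~\cite{dcs,wan}. We give the argument in full because here $\chi$ enters the damping as well as the Hamiltonian.

Write $K=m^{2}\G/2\omega=K'+iK''$, with $K'$ and $K''$ Hermitian. By eq.~\eqref{eq:Gproj} $K''$ is positive semidefinite, and it describes paraphoton radiation. The state of the cavities, ancillas and measurement records obeys $\dot\varrho=\mathcal{L}\varrho$, with $\mathcal{L}=\mathcal{L}_{0}+\chi^{2}\mathcal{M}$. The generator $\mathcal{M}$ has Hamiltonian $-\sum K'_{ij}a_{i}^{\dagger}a_{j}$ and damping matrix $2K''$. On a Hermitian operator $\Lambda$ its adjoint acts as
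\begin{equation}
\mathcal{M}^{\dagger}\Lambda=-i\sum_{ij}K_{ij}\,[a_{i}^{\dagger},\Lambda]\,a_{j}+\text{H.c.}
\label{eq:M}
\end{equation}

Let $\varrho'=\partial\varrho/\partial(\chi^{2})$ and define $\Lambda$ by $2\varrho'=\Lambda\varrho+\varrho\Lambda$. The quantum Fisher information is $\mathcal{F}=2\,\text{Tr}(\varrho'\Lambda)-\text{Tr}(\varrho\Lambda^{2})$. This expression is stationary in $\Lambda$, so
\begin{align}
\dot{\mathcal{F}}&=2\langle\mathcal{M}^{\dagger}\Lambda\rangle+\left\langle\{\Lambda,\mathcal{L}^{\dagger}\Lambda\}-\mathcal{L}^{\dagger}(\Lambda^{2})\right\rangle\nonumber\\
&=2\langle\mathcal{M}^{\dagger}\Lambda\rangle-\sum_{c}\left\langle[c,\Lambda]^{\dagger}[c,\Lambda]\right\rangle,
\end{align}
where $c$ runs over the jump operators of $\mathcal{L}$. Every term of the sum is nonnegative, and we keep only the wall losses $c=\sqrt{\gamma(\bar n+1)}\,a_{i}$. Put $y^{2}=\sum_{i}\langle[a_{i},\Lambda]^{\dagger}[a_{i},\Lambda]\rangle$. The Cauchy--Schwarz inequality applied to eq.~\eqref{eq:M} gives $|\langle\mathcal{M}^{\dagger}\Lambda\rangle|\le2\|K\|\sqrt N\,y$, and therefore
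\begin{equation}
\dot{\mathcal{F}}\le4\|K\|\sqrt N\,y-\gamma(\bar n+1)y^{2}\le\frac{4\|K\|^{2}N}{\gamma(\bar n+1)} .
\end{equation}
Initially $\mathcal{F}=0$. The quantum Cram\'er--Rao bound states that a locally unbiased estimator has variance at least $1/\mathcal{F}$~\cite{braunstein}. With eq.~\eqref{eq:norm}, every such experiment satisfies
\begin{equation}
\delta(\chi^{2})\ge\frac{\omega/m^{2}}{1+\omega^{2}\sqrt{V/\pi k}}\sqrt{\frac{\gamma(\bar n+1)}{Nt}} .
\label{eq:quantum}
\end{equation}

We now compare eq.~\eqref{eq:quantum} with eqs.~\eqref{eq:lower} and~\eqref{eq:achieved}. Almost all the photons are in the emitter, so $N_{1}\approx N=uV/\omega$, where $u$ is its mean energy density. With $\gamma=\omega/Q$, the best sensitivity over all geometries and protocols is
\begin{equation}
\delta(\chi^{2})_{\min}=\frac{c_{*}}{m^{2}V}\sqrt{\frac{k(\bar n+1)}{Q\,u\,t}},\quad\sqrt\pi\le c_{*}\le25,
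\label{eq:final}
\end{equation}
where the limits on $c_{*}$ hold asymptotically for $k^{3}V\gg1$ and $\gamma t\gg1$. The arrays achieve the upper value with coherent states alone. Their reach in $\chi$ is thus within a factor $(25/\sqrt\pi)^{1/2}<3.8$ of the optimum, and it improves as $V^{-1/2}$. Using the same volume for independent copies of a fixed cavity pair leaves $\G_{21}$ unchanged, and by eq.~\eqref{eq:achieved} improves $\chi$ only as $V^{-1/4}$.

As an illustration we take $\omega/2\pi=1.3$~GHz, the Dark SRF frequency, for which $s=16.3$~cm and $h=5.8$~cm. Let each array have 50 layers of 21 cells, arranged as a $5\times5$ square without its corners. Then $L=2.9$~m, $V=1.6$~m$^{3}$ and $\nu\approx5/3$. The leading order result~\eqref{eq:sqrtn} gives the estimate $|\G_{21}|\approx10$ across a gap of 1.4~m. For comparison, we model the Dark SRF cavities as half-wave cylindrical cells at their separation $r=0.6$~m. These have $C\approx0.28$ and $v\approx57/\omega^{3}$, so $|\G_{21}|\approx C\omega^{2}v/4\pi r\approx0.08$. At equal stored energy, quality factor, temperature and readout, the arrays improve on that layout by a factor of about 11 in $\chi$, or $10^{4}$ in measurement time. At equal energy density the improvement in $\chi$ is about 50.

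An energy density similar to that of the Dark SRF run corresponds to a stored energy of 300~J and a peak field of 13~MV/m. With $Q=10^{10}$, a temperature of 2~K and one week of data, eq.~\eqref{eq:achieved} gives a reach at two standard deviations of
\begin{equation}
\chi\,m\approx6\times10^{-19}~\text{eV}.
\label{eq:reach}
\end{equation}
A single phase setting, $k=\omega$, covers all masses below about 0.5~$\mu$eV. Higher masses require the phase gradient to be reset in steps of order $1/L$, and the setting for $m=3~\mu$eV would reach $\chi\approx2\times10^{-13}$. The measured limit at low mass is $\chi m<8.6\times10^{-15}$~eV~\cite{darksrf}, since improved by up to about an order of magnitude~\cite{kalia}. Only the factor of about 50 in this comparison is due to the arrays. The remainder comes from assuming a longer run with ideal phase sensitive detection, which would also benefit a single pair.

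Equation~\eqref{eq:reach} is a thermal noise projection and not an engineering design. The apparatus has 2100 tuned cells, dissipates about 250~W at 2~K and needs roughly 300~dB of isolation, the level considered in Ref.~\cite{cjr}. Switching $\vartheta$ does not reject microwave leakage, but the arrays offer a separate test. A paraphoton signal has a calculable pattern over the receiver cells, and at $k=\omega$ adjacent layers cancel to leading order when the phase gradient of the emitter is reversed.

\section{Conclusion}

We have bounded the paraphoton coupling of empty resonant cavities in terms of their volume, their frequency and the paraphoton mass. For propagating paraphotons the largest geometry factor grows as the square root of the volume, and phased arrays of simple cells come within a factor of five of it. Reading out the arrays by frequency pulling gives a signal proportional to $\chi^{2}$ without the restriction on losses and detuning found in Ref.~\cite{prt}. The resulting reach, $\chi\propto V^{-1/2}$ at fixed energy density, has the best possible scaling within the coupled mode description, and at large volume no change of shape or quantum protocol can improve it by more than a factor of 3.8. The exact constants in the optimal coupling and sensitivity remain to be found.

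\end{document}
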